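\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\OO{{\mathcal O}}
\def\F{{\mathcal F}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\U{{\mathcal U}}
\def\Z{{\mathcal Z}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\Pol{{\mathsf P}}

\begin{document}
\title{Multiplicativity for the Fano variety of lines on a cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fano variety of lines on a very general cubic hypersurface of dimension $n\geq 5$ has no multiplicative Chow--K\"unneth decomposition when $n\equiv 0,2 \pmod 5$. In the same dimensions, the fifth power of the universal cubic does not have the Franchetta property.
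\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $Y$ be a smooth complex projective variety. A Chow--K\"unneth decomposition $\mathfrak h(Y)=\bigoplus_k\mathfrak h^k(Y)$ of its rational Chow motive is \emph{multiplicative} if the intersection product sends $\mathfrak h^k\otimes\mathfrak h^l$ to $\mathfrak h^{k+l}$. Shen and Vial \cite{SV} introduced this notion to capture what is special about the Chow rings of abelian varieties and of $K3$ surfaces \cite{BV}, and they conjectured that every hyper-K\"ahler variety has such a decomposition. A standard way to construct one is through the \emph{Franchetta property}. A family has this property if every cycle on its total space that is homologically trivial on the fibers is rationally trivial on the fibers.

For a smooth cubic hypersurface $X\subset\PP^{n+1}$ and its Fano variety of lines $F$, much is known in all dimensions. The cubic has a multiplicative decomposition, by Diaz \cite{D} and Fu--Laterveer--Vial \cite{FLV2}. The Franchetta property holds for $F$ and $F\times F$ \cite{FLV2}, and for $X^m$ when $m\leq 4$ \cite{FLV3}. These results leave open whether $F$ has a multiplicative decomposition, and whether the bound $m\leq 4$ can be removed. For $n=4$, where $F$ is hyper-K\"ahler, the first question is a case of the Shen--Vial conjecture (see the appendix of \cite{FLV1}). We show that both questions have a negative answer for $n=5$ and in infinitely many higher dimensions.

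\begin{Thm}\label{main}
Let $X\subset\PP^{n+1}_{\C}$ be a very general cubic hypersurface, where $n\geq5$ and $n\equiv 0$ or $2\pmod 5$.
\begin{enumerate}
\item[(a)] The Fano variety of lines on $X$ has no multiplicative Chow--K\"unneth decomposition.
\item[(b)] There is a cycle $\theta$ of codimension $3n-1$ on the fifth power of the universal cubic whose restriction to $X^5$ is homologically trivial and is not torsion in the Chow group.
\end{enumerate}
\end{Thm}

\noindent So in these dimensions $X^m$ has the Franchetta property if and only if $m\leq4$. Part (a) concerns all Chow--K\"unneth decompositions and does not assume that the motive is finite-dimensional. Our method does not decide the other residues of $n$ (see Remark \ref{limits}). The closest earlier non-vanishing result that we know of is for $n=3$: Collino, Naranjo and Pirola \cite{CNP} showed that the normal function of the cycle $F-F^-$ on the intermediate Jacobian is not torsion.

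The proof goes as follows. The cycle $\theta$ is the primitive part of the locus of five points lying on a line in $X$. If (a) or (b) were false, the cohomology class of $\theta$ would vanish over an \'etale open subset of the space of cubics. We degenerate $X$ to a cubic that is singular along a line and rescale near five points of that line. The locus of collinear points then becomes a linear subspace of a weighted hypersurface $f_1+\dots+f_5=0$. We choose the degeneration so that the hypersurface stays fixed while the subspace moves, and we detect the motion with a holomorphic form, as in Mumford's theorem \cite{M}. The form factors as a product with one term for each block of five variables, and the Cayley--Bacharach theorem shows that these terms are non-zero.

\section{Preliminaries}

\subsection*{Conventions and Notation}
We work over $\C$. Chow groups $A^*$ have rational coefficients and cohomology groups $H^*$ have complex coefficients. Products of families are taken over their base. We write:
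\begin{itemize}
\item $B\subset H^0(\PP^{n+1},\OO(3))$, the open set of smooth cubic forms;
\item $\X\to B$, the universal cubic, with hyperplane class $h$;
\item $\varphi:\F\to B$, the family of Fano varieties of lines, of relative dimension $e=2n-4$;
\item $c_1,c_2\in A^*(\F)$, the Chern classes of the dual tautological bundle;
\item $\cP\subset\F\times\X$, the universal line, of codimension $n-1$;
\item $\Gamma\in A^{3n-1}(\X^5)$, the push-forward of the fifth fiber power of $\cP$ over $\F$;
\item $\Pol_d$, the space of polynomials of degree at most $d$ in a variable $s$.
\end{itemize}
A class on a fiber product of five factors is \emph{degenerate} if it is a sum of classes pulled back from products of four of the factors.

\subsection{The five-point cycle}
For $0\leq a\leq n$ put $t_a=\frac13\,\mathrm{pr}_{\F*}([\cP]\cdot h^{n-a})$. Define
\[ \beta=[\cP]-\sum_a t_ah^a\in A^{n-1}(\F\times\X),\qquad \theta=\mathrm{pr}_{\X^5*}(\beta_1\beta_2\beta_3\beta_4\beta_5), \]
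where $\beta_i$ is the pull-back of $\beta$ to $\F\times\X^5$ by the $i$th projection.

\begin{Lem}\label{beta}
\begin{enumerate}
\item[(i)] If $t\in A^j(\F)$ and $j\leq e$, then $\mathrm{pr}_{\X*}(t\beta)=0$.
\item[(ii)] The cycle $\theta$ is homologically trivial on every fiber.
\item[(iii)] $\Gamma-\theta$ is a sum of classes $h_i^a\gamma$, with $\gamma$ pulled back from the factors other than the $i$th.
\end{enumerate}
\begin{proof}
Since $A^{>0}(B)=0$, the definition gives $\mathrm{pr}_{\F*}(\beta h^{n-a})=0$ for $0\le a\le n$. The variety $\X$ is open in a vector bundle over $\PP^{n+1}$, so $A^*(\X)$ is generated by $h$ (cf.\ \cite[Lemma 2.1]{D}). Thus the class in (i) is a multiple $\lambda h^a$ with $a<n$. Multiplying by $h^{n-a}$ and pushing forward to $B$ gives $\lambda=0$.

The same identity shows that on a fiber the class of $\beta$ lies in $H^{n-2}(F)\otimes H^n_{\rm prim}(X)$. As $5(n-2)>2e$, this gives (ii). For (iii), expand the product defining $\theta$.
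\end{proof}
\end{Lem}

\begin{Prop}\label{reduction}
Let $n=5$ or $n\geq7$. Suppose that, for very general $X$, either $F$ has a multiplicative Chow--K\"unneth decomposition or $\theta$ vanishes in $A^*(X^5)$. Then $[\theta]=0$ in $H^*(\X^5_U)$ for some non-empty \'etale $U\to B$.
\begin{proof}
The very general fiber is isomorphic as a scheme to the geometric generic fiber \cite[Lemma 2.1]{Vi}, so the hypothesis spreads out over an \'etale $U\to B$. This settles the second case.

In the first case we get relative projectors $\pi^k$, which split $R\varphi_*\C$ multiplicatively (cf.\ \cite{DeM,Vo}). For $\Y$ smooth and projective over $U$ we therefore have a grading of $H^*(\Y)$-algebras
\[ H^*(\F\times\Y)=\bigoplus_{k=0}^{2e}H_{[k]},\qquad H_{[k]}=\mathrm{Im}\,\pi^k\cong H^{*-k}(\Y,R^k\varphi_*\C), \]
compatible with pull-back in $\Y$. Push-forward to $\Y$ kills $H_{[k]}$ for $k<2e$, because sheaves have no negative Ext groups. By \cite[Th\'eor\`eme 3.4]{DM}, the group $H^k(F)$ is spanned by monomials in $c_1,c_2$ when $k<n-2$.

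We first arrange that these monomials have the right grade. We have $\pi^0c_1=\varphi^*y$ for a class $y$ on $U$, and $y$ is algebraic because it is a multiple of $\varphi_*(\pi^0c_1\cdot c_1^e)$. So $y$ vanishes after shrinking $U$. Since $H^1(F)=0$, we get $c_1\in H_{[2]}$. For $n=5$ nothing more is needed. For $n\geq7$ we also have $H^3(F)=0$. The classes $\pi^0c_2$ and $\pi^2c_2$ have the form $\varphi^*y'$ and $c_1\varphi^*y''$, where $y',y''$ are algebraic of positive codimension by the same argument. Shrinking $U$ again gives $c_2\in H_{[4]}$.

Now let $k<n-2$, and let $m_j$ be monomials forming a basis of $H^k(F)$. By the hard Lefschetz theorem, suitable linear combinations $m_j^\vee\in H_{[2e-k]}$ of the classes $c_1^{e-k}m_j$ form the dual basis. Write $\pi^k\beta=\sum m_jy_j$ with $y_j\in H^*(\X_U)$. Multiplicativity and Lemma \ref{beta}(i) give
\[ y_j=\mathrm{pr}_{\X*}(m_j^\vee\cdot\pi^k\beta)=\mathrm{pr}_{\X*}(m_j^\vee\beta)=0. \]
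So $\beta$ has components only in grades $\geq n-2$. Then $\beta_1\cdots\beta_5$ has components only in grades $\geq5(n-2)>2e$, and hence is zero.
\end{proof}
\end{Prop}

\subsection{Linear subspaces of a weighted hypersurface}\label{koszul}
Let $V$ be a vector space whose coordinates have positive weights, with sum $|V|$. Let $f$ be a weighted homogeneous polynomial of degree $6$ on $V$ whose only critical point is $0$. Put $Y=f^{-1}(0)$ and $\overline Y=(Y\setminus0)/\Gm$. We regard $\overline Y$ as a smooth orbifold, so that the sheaves $\OO(j)$ are line bundles and Hodge theory applies \cite{St}.

Let $L\subset Y$ be a graded linear subspace of dimension $k\geq2$, and put $r=\dim V-2k$. Along $L$ the differential $df$ kills $L$, so contraction with $df$ defines a Koszul complex
\[ K(L)=\textstyle\bigwedge^\bullet(V/L)\otimes\C[L]. \]
The $r+k$ components of $df$ have only the origin as a common zero on $L$. By depth sensitivity,
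\begin{equation}\label{depth} H_j(K(L))=0\quad\text{for } j>r. \end{equation}
A first-order deformation of $L$ inside $Y$ is a graded map $\nu:L\to V/L$ that is a $1$-cycle of $K(L)$.

The next lemma is a form of the usual computation of the infinitesimal Abel--Jacobi map (cf.\ \cite{CG}). We write $\mathrm{vol}$ for a constant volume form on $V$.

\begin{Lem}\label{form}
Let $A$ be a weighted homogeneous polynomial of degree $6k-|V|$. There is a class $\omega\in H^{r+k-1,k-1}(\overline Y)$, which transforms like $A\cdot\mathrm{vol}$ under graded automorphisms preserving $f$, with the following property. Let $\cL\subset T\times Y$ be a family of graded subspaces of dimension $k$ over a smooth variety $T$. Suppose that tangent vectors at some $\tau\in T$ give deformations $\nu_1,\dots,\nu_r$ with
\begin{equation}\label{criterion} A\cdot\nu_1\wedge\dots\wedge\nu_r\neq0\quad\text{in } H_r(K(L_\tau)). \end{equation}
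Then the correspondence defined by $\cL$ sends $\omega$ to a non-zero holomorphic $r$-form on a smooth compactification of $T$.
\begin{proof}
Let $\delta\in H^1(T_{\overline Y}(-6))$ be the class of the normal sequence of $\overline Y$. Since $K_{\overline Y}=\OO(6-|V|)$, we can set
\[ \omega=A\,\delta^{k-1}\in H^{k-1}\bigl(\textstyle\bigwedge^{k-1}T_{\overline Y}\otimes K_{\overline Y}\bigr)=H^{k-1}(\Omega_{\overline Y}^{r+k-1}). \]
The class $\delta$ is invariant, so $\omega$ transforms as stated.

Let $\overline L\subset\overline Y$ be the weighted projective space of $L=L_\tau$. Its normal bundle $\mathcal N$ has rank $r+k-1$. The value of the $r$-form on the given vectors is obtained by contracting $\omega$ with the $\nu_i$ and integrating over $\overline L$. Up to a non-zero constant it is
\[ A\,\nu_1\wedge\dots\wedge\nu_r\wedge\delta^{k-1}\in H^{k-1}(\overline L,\det\mathcal N\otimes K_{\overline Y})=H^{k-1}(K_{\overline L}). \]
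Here $\delta$ becomes the class of $0\to\mathcal N\to\mathcal E\xrightarrow{df}\OO(6)\to0$, where $\mathcal E$ is the sum of line bundles defined by $V/L$. Multiplication by $\delta$ is, up to sign, the connecting map for a twist of
\[ 0\to\textstyle\bigwedge^{j+1}\mathcal N\to\bigwedge^{j+1}\mathcal E\to(\bigwedge^j\mathcal N)(6)\to0. \]
On $H^0$ its kernel consists of the Koszul boundaries. On $H^i$ with $0<i<k-1$ it is injective, since line bundles on $\overline L$ have no intermediate cohomology. So (\ref{criterion}) makes the value non-zero.
\end{proof}
\end{Lem}

\subsection{Sums of five polynomials}
Suppose now that $V=V_1\oplus\dots\oplus V_5$ and $f=f_1+\dots+f_5$, with $f_i$ a polynomial on $V_i$. The group $\mu_6^5$ acts on $Y$, the $i$th factor acting on $V_i$ through the weights. Put
\[ \chi(\zeta)=\zeta_1\zeta_2\zeta_3\zeta_4\zeta_5^2. \]
The $\chi$-part of a cohomology group is the subspace where $\zeta^*=\chi(\zeta)$. The character $\chi$ is non-trivial on every factor, and connected groups act trivially on homology. Hence:
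\begin{itemize}
\item[$(*)$] If a variety or orbifold with a $\mu_6^5$-action has an invariant stratification such that, on each stratum, the action of some factor $\mu_6$ extends to $\Gm$, then its Borel--Moore homology has zero $\chi$-part.
\end{itemize}
Let $Y^\circ\subset Y$ be the open set where no $f_i$ vanishes. The $f_i$ define a smooth map
\[ Y^\circ\to\Pi:=\{\lambda\in\Gm^5:\ \lambda_1+\dots+\lambda_5=0\}. \]

\begin{Prop}\label{survive}
Assume (\ref{criterion}), and assume that $A\cdot\mathrm{vol}$ has character $\chi^{-1}$. Let $D\to T\times\Pi$ be a dominant morphism from a smooth variety. Then the pull-back of $[\cL]\in H^*(T\times Y^\circ)$ to $D\times_\Pi Y^\circ$ has non-zero $\chi$-component.
\begin{proof}
Choose a basis $\alpha_j$ of $H^*(\overline Y)_\chi$ consisting of classes of pure Hodge type. Let $\overline T$ be a smooth projective compactification of $T$. The closure of $(\cL\setminus0)/\Gm$ in $\overline T\times\overline Y$ has a class with $\chi$-component $\sum\eta_j\otimes\alpha_j$, where each $\eta_j$ has pure type. By Lemma \ref{form}, some $\eta_j$ is a non-zero holomorphic form.

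We use the Fermat covering of Shioda and Katsura \cite{SK}. Let $\Phi\subset\PP^4$ be the threefold $\sum\kappa_i^6=0$, let $\Phi^\circ$ be the open set where all $\kappa_i\neq0$, and put $M=\prod_if_i^{-1}(1)$. The map
\[ \psi:\Phi^\circ\times M\to Y^\circ/\Gm,\qquad(\kappa,x)\mapsto(\kappa_i\cdot x_i)_i, \]
is a finite \'etale cover of orbifolds. It is equivariant whether $\mu_6^5$ acts on the factor $\Phi^\circ$ or on the factor $M$.

By $(*)$, restriction gives isomorphisms $H^*(\overline Y)_\chi\cong H^*(Y^\circ/\Gm)_\chi$ and $H^*(\Phi)_\chi\cong H^*(\Phi^\circ)_\chi$. The space $H^*(\Phi)_\chi$ is one-dimensional \cite[Theorem I]{Sh}. It is spanned by the holomorphic $3$-form $\phi$ given by $\kappa_5\in H^0(\OO_\Phi(1))=H^0(K_\Phi)$. Therefore $\psi^*\alpha_j=\phi\otimes\alpha_j'$, with linearly independent classes $\alpha'_j\in H^*(M)_\chi$.

Replace $D$ by a finite \'etale cover on which $\lambda_i=\kappa_i^6$. Then $D\times_\Pi Y^\circ\cong D\times M$, and $D$ dominates $\overline T\times\Phi$. The component in question is
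\[ \sum_j(\eta_j\wedge\phi)|_D\otimes\alpha'_j. \]
A non-zero holomorphic form on $\overline T\times\Phi$ pulls back to a non-zero holomorphic form on a smooth compactification of $D$. Such a form has non-zero class in $H^*(D)$.
\end{proof}
\end{Prop}

\section{A family of linear subspaces}\label{family}

\noindent Write $n=1+|S|+5N$ with $N\geq0$, where
\[ S=\{5\}\ \text{ if } n\equiv2\pmod5,\qquad S=\{1,2,3,4\}\ \text{ if } n\equiv0\pmod 5. \]
A cubic form $G$ in four variables gives a family of ternary cubics
\[ g_s(x)=G(x_1,x_2,u,su),\qquad x=(x_1,x_2,u). \]
The families obtained in this way are those in which a monomial of degree $d$ in $u$ has its coefficient in $\Pol_d$. Let $\mathcal C$ be the vector space of such families.

Our data are five distinct numbers $\sigma_1,\dots,\sigma_5$ and elements $g^1,\dots,g^N\in\mathcal C$. Let $V_i$ have the coordinates
\[ z,\ x^\ell=(x_1^\ell,x_2^\ell,u^\ell)\ \text{ of weight }2,\qquad w_j,\ t^\ell,\ y^\ell\ \text{ of weight }3, \]
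where $1\leq\ell\leq N$ and $j\in S\setminus\{i\}$. Put
\[ q_i=z^3+\sum_{j\in S\setminus\{i\}}(\sigma_i-\sigma_j)w_j^2+\sum_\ell\bigl(g^\ell_{\sigma_i}(x^\ell)+t^\ell y^\ell\bigr). \]
Let $E$ be the $2n$-dimensional space of tuples $p$ of polynomials
\[ z,\ w_j\ (j\in S),\ x_1^\ell,\ x_2^\ell,\ t^\ell\in\Pol_1,\qquad u^\ell\in\Pol_0,\qquad y^\ell\in\Pol_2. \]
For $p\in E$ put
\[ Q(p)=z^3+\sum_{j\in S}(s-\sigma_j)w_j^2+\sum_\ell\bigl(g_s^\ell(x^\ell)+t^\ell y^\ell\bigr)\in\Pol_3. \]
Evaluation at the $\sigma_i$ embeds $E$ in $V=\bigoplus V_i$, and $q_i(p)=Q(p)(\sigma_i)$. Let $v_i=\prod_{j\neq i}(\sigma_i-\sigma_j)^{-1}$. The values of a polynomial $c\in\Pol_3$ at the $\sigma_i$ satisfy exactly one linear relation, $\sum v_ic(\sigma_i)=0$. So the image $L$ of $E$ lies in the hypersurface $\sum v_iq_i=0$.

\begin{Prop}\label{exists}
There is a family of data $(\sigma,g^1,\dots,g^N)$ over a smooth variety $T$, together with graded linear automorphisms $\gamma_i(\tau)$ of $V_i$, such that:
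\begin{enumerate}
\item[(i)] $v_iq_i=f_i\circ\gamma_i(\tau)$, where $f_i$ is independent of $\tau\in T$ and has $0$ as its only critical point;
\item[(ii)] the subspaces $L_\tau=\gamma(\tau)L$ satisfy the hypotheses of Proposition \ref{survive}, with $A$ the coordinate $z$ of $V_5$.
\end{enumerate}
\end{Prop}

\noindent The triple $(V,\sum v_iq_i,L)$ is a direct sum of pieces: one for $z$, one for each $w_j$, one for each pair $(t^\ell,y^\ell)$, and one for each $x^\ell$. The main work concerns the pieces $x^\ell$, which we treat first, dropping the index $\ell$.

\subsection{A cubic surface}
Let $(a,b)$ be general in the $5$-dimensional space of pairs in $\Pol_2$ with $a(0)=b(0)$. Take
\begin{equation}\label{g} g_s=x_1x_2(x_1+x_2+su)+(ax_2+bx_1)u^2. \end{equation}

\begin{Lem}\label{rank}
For general $\sigma$ the five plane cubics $g_{\sigma_i}$ are smooth, and their $j$-invariants have independent differentials at $g\in\mathcal C$.
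\begin{proof}
Replace the term $su$ in (\ref{g}) by $mu$, and let $m\in\Pol_1$ and $a,b\in\Pol_2$ vary freely. With $u=1$ and $\mathsf x=-4x_1x_2$, the curve is birational to
\[ \mathsf y^2=\mathsf x^3+\Delta\mathsf x^2+16ab\,\mathsf x,\qquad\Delta=m^2-4a-4b. \]
So it is smooth for general $s$, and its $j$-invariant is a non-constant rational function of $J=\Delta^2/ab$. The variation of $\log J$ is
\[ 2\dot\Delta/\Delta-\dot a/a-\dot b/b. \]
The four zeros of $ab$ are simple and are not zeros of $\Delta$. By choosing $\dot a,\dot b$ we can therefore prescribe the residues of this function at those zeros. The variation $\dot m=1$, $\dot a=\dot b=0$ gives $4s/\Delta$, which has no pole there. We obtain five linearly independent functions of $s$, and their values at five general points form an invertible matrix.
\end{proof}
\end{Lem}

\noindent Fix such a $\sigma$. Let $\rho_1,\rho_2$ be the zeros of $a$, let $\rho_3,\rho_4$ be the zeros of $b$, and let $\rho_5=0$. The cubic $g_{\rho_k}$ is the product of a linear form $l_k$ and a quadratic form $C_k$, where
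\[ l_1=l_2=x_1,\qquad l_3=l_4=x_2,\qquad l_5=x_1+x_2. \]
In each case the coefficient of $u^2$ in $C_k$ is non-zero. The cross product $\xi_k=\nabla l_k\times\nabla C_k$ is a linear vector field on $\C^3$ that kills $g_{\rho_k}$. So
\begin{equation}\label{gdot} \dot g_k=\frac{\xi_k(g_s)}{s-\rho_k} \end{equation}
is polynomial in $s$. It lies in $\mathcal C$, because $\xi_k$ lowers the degree in $u$ by at most one. The deformation $\dot g_k$ changes $g_{\sigma_i}$ only by the infinitesimal coordinate change $\xi_k/(\sigma_i-\rho_k)$.

Let $L^x\subset(\C^3)^5$ be the $x$-piece of $L$. Its points are the triples $x(s)\in\Pol_1\oplus\Pol_1\oplus\Pol_0$. The coordinate changes above deform $L^x$ inside the fixed cubic $\sum v_ig_{\sigma_i}=0$ by
\[ \nu_k(x)=\Bigl(\frac{\xi_k\,x(\sigma_i)}{\sigma_i-\rho_k}\Bigr)_{1\leq i\leq5}. \]
To describe these deformations, put $W=\Pol_2\oplus\Pol_2\oplus\Pol_3$. For $\mathbf w\in W$ and $(\mathbf x_i)\in(\C^3)^5$, the pairing $\sum v_i\,\mathbf w(\sigma_i)\cdot\mathbf x_i$ identifies $(\C^3)^5/L^x$ with the $10$-dimensional space $W^*$. The differential of $K(L^x)$ becomes contraction with
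\[ d(x)=\nabla g_s(x(s))\in W. \]
By the residue theorem, $\nu_k(x)$ is a non-zero constant times the functional
\begin{equation}\label{nu} \mathbf w\mapsto\mathbf w(\rho_k)\cdot\xi_k\,x(\rho_k). \end{equation}
(There is no residue at infinity, since $\mathbf w(s)\cdot\xi_kx(s)$ has degree at most $4$.)

Let $o=(0,0,1)\in L^x$, so that $d(o)=(b,a,0)$. Let $W'\subset W^*$ be the annihilator of $d(o)$. Pairing with $d(x)$ makes $W'$ a linear system of quadrics on $\PP(L^x)=\PP^4$.

\begin{Lem}\label{base}
The base scheme of $W'$ is the reduced point $o$. The $\nu_k$ take their values in $W'$, and $\nu_1(o),\dots,\nu_5(o)$ are linearly independent.
\begin{proof}
A non-zero $x$ is a base point exactly when, for some $\lambda\in\C$,
\begin{gather*}
x_2(2x_1+x_2+su)=\lambda b,\qquad x_1(x_1+2x_2+su)=\lambda a,\\
sx_1x_2+2u(ax_2+bx_1)=0.
\end{gather*}
If $\lambda=0$, the first two equations say that $(x_1,x_2)$ is one of
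\[ (0,0),\quad(0,-su),\quad(-su,0),\quad(-su/3,-su/3). \]
Thus $u\neq0$. Since $a(0)=b(0)\neq0$, the third equation leaves only $(0,0)$.

If $\lambda\neq0$, then $x_1x_2\neq0$. Substituting for $a,b$ in the third equation gives
\[ \lambda s+2u(3x_1+3x_2+2su)=0. \]
Hence $u\neq0$, $x_1+x_2=\mu s$ for a constant $\mu$, and $\lambda=-6u\mu-4u^2$. The pair $(a,b)$ is then determined by $(x_1,\mu,u)$ up to a common scalar. Such pairs form a set of dimension at most $3$, which our general pair avoids.

So $o$ is the only base point. It is reduced, because the last component of $d$ has differential $2(a\dot x_2+b\dot x_1)$ at $o$, and this map $\Pol_1\oplus\Pol_1\to\Pol_3$ is injective.

The vector $(b,a,0)(\rho_k)$ is proportional to $\nabla l_k$, so (\ref{nu}) vanishes on $d(o)$. Finally, on elements $\mathbf w=(\mathbf w_1,\mathbf w_2,0)$ the functionals $\nu_k(o)$ are non-zero multiples of
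\[ \mathbf w_2(\rho_1),\quad\mathbf w_2(\rho_2),\quad\mathbf w_1(\rho_3),\quad\mathbf w_1(\rho_4),\quad\mathbf w_1(0)-\mathbf w_2(0). \]
These are independent on $\Pol_2\oplus\Pol_2$.
\end{proof}
\end{Lem}

\begin{Lem}\label{block}
The class $\nu=\nu_1\wedge\dots\wedge\nu_5$ is non-zero in $H_5(K(L^x))$.
\begin{proof}
Suppose that $\nu=d\,\lrcorner\,\eta$. We may take $\eta\in\bigwedge^6W^*\otimes\C[L^x]$ to have cubic forms as coefficients. Write $W^*=W'\oplus\C\mathbf e$ and $\eta=\eta'+\mathbf e\wedge\eta''$, where $\eta',\eta''$ involve only $W'$. Since $\nu$ involves only $W'$,
\[ d\,\lrcorner\,\eta''=0,\qquad\nu(o)=\mathbf e(d(o))\,\eta''(o). \]
Let $W''\subset W'$ be a general subspace of dimension $4$. By Lemma \ref{base} and Bertini's theorem, its quadrics meet in $16$ reduced points, one of which is $o$. Also, the $\nu_k(o)$ form a basis of $W'/W''$.

The image of $\eta''$ in the line $\bigwedge^5(W'/W'')$ is a cubic form on $\PP^4$, and it is non-zero at $o$. At each of the other $15$ points, $d(x)$ induces a non-zero functional on $W'/W''$, so the relation $d\,\lrcorner\,\eta''=0$ forces the cubic to vanish. But by the Cayley--Bacharach theorem \cite[Theorem CB6]{EGH}, a cubic containing $15$ points of a reduced complete intersection of four quadrics in $\PP^4$ contains all $16$.
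\end{proof}
\end{Lem}

\subsection{Proof of Proposition \ref{exists}}
Let $\tau_0$ be the datum with the above $\sigma$ and with every $g^\ell$ equal to (\ref{g}). Consider the locus of data for which all the $j$-invariants $j(g^\ell_{\sigma_i})$ are the same as at $\tau_0$. By Lemma \ref{rank}, near $\tau_0$ this locus is smooth over the space of the $\sigma$.

Smooth ternary cubic forms with a given $j$-invariant form a single $GL_3$-orbit, with finite stabilizers. The other terms of $v_iq_i$ can be made constant by rescaling variables. So on an \'etale neighborhood $T$ of $\tau_0$ in this locus there are automorphisms $\gamma_i(\tau)$ as in (i), which respect the pieces and satisfy $\gamma_i(\tau_0)=1$.

The complex $K(L_{\tau_0})$ is the tensor product of the Koszul complexes of the pieces. Each piece has its own number $r$, as in \S\ref{koszul}.

\emph{The pieces $w_j$ and $(t^\ell,y^\ell)$.} These are maximal isotropic subspaces for non-degenerate quadratic forms in $4$ and $10$ variables. Here $r=0$, and $1\in H_0$ is non-zero.

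\emph{The pieces $x^\ell$.} Here $r=5$. Deforming $g^\ell$ alone by (\ref{gdot}) gives five tangent vectors of $T$. They move only the piece $x^\ell$, and their product is non-zero by Lemma \ref{block}.

\emph{The piece $z$.} This is a line on a Fermat cubic threefold, and $r=1$. Choose linear coordinates $A,A'$ on $\Pol_1$, with $A=z(\sigma_5)$. The squares $z(\sigma_i)^2$ span all quadratic forms on $\Pol_1$. So the complex is the Koszul complex of $A^2,AA',A'^2$, with generators $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Its linear $1$-cycles form a plane. The line meets the coordinate hyperplanes in five points with the same cross-ratios as the $\sigma_i$, so varying $\sigma$ realizes this whole plane. Choose a tangent vector of $T$ realizing $A'\mathbf e_2-A\mathbf e_3$. The cycle $A(A'\mathbf e_2-A\mathbf e_3)$ is not a boundary, since no boundary of this degree contains the term $AA'\mathbf e_2$.

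We now have $1+5N=r$ tangent vectors. The last one may also move the other pieces. By (\ref{depth}) and the K\"unneth formula, however, $H_r(K(L_{\tau_0}))$ is the tensor product of the top homology groups of the pieces. Since no other vector moves the piece $z$, the class in (\ref{criterion}) is, up to sign, the tensor product of the non-zero classes just found.

Finally, $|V|+\deg A=12+12|S|+60N=6\dim L$, as Lemma \ref{form} requires. The weights on $V_i$ add up to $2+3|S\setminus\{i\}|+12N$. For both choices of $S$, the number $|S\setminus\{i\}|$ is odd for $i\leq4$ and even for $i=5$. So $A\cdot\mathrm{vol}$ has character $(\zeta_1\zeta_2\zeta_3\zeta_4)^5\zeta_5^4=\chi^{-1}$. \qed

\section{Proof of Theorem \ref{main}}

\noindent By Lemma \ref{beta}(ii) and Proposition \ref{reduction}, it is enough to derive a contradiction from the assumption
\begin{equation}\label{assume} [\theta]=0\ \text{ in } H^*(\X^5_U)\ \text{ for some non-empty \'etale } U\to B. \end{equation}

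Take the family over $T$ given by Proposition \ref{exists}, and let $G^\ell$ be the cubic form corresponding to $g^\ell$. Give $\A^{n+1}\subset\PP^{n+1}$ the coordinates
\[ s,\quad z,\quad w_j\ (j\in S),\quad x_1^\ell,\ x_2^\ell,\ u^\ell,\ \tilde u^\ell,\ t^\ell\ (1\leq\ell\leq N). \]
We put $y^\ell=\tilde u^\ell-su^\ell$ and use it as a coordinate in place of $\tilde u^\ell$ when convenient.

Let $\Sigma$ be the smooth variety of tuples $(\tau,c,P',\varepsilon)$. Here $\tau\in T$, the polynomial $c\in\Pol_3$ is non-zero at every $\sigma_i$, $P'$ is any polynomial of degree at most $3$ on $\A^{n+1}$, and $\varepsilon\in\C$. The cubic polynomial
\[ P=z^3+\sum_{j\in S}(s-\sigma_j)w_j^2+\sum_\ell\bigl(G^\ell(x_1^\ell,x_2^\ell,u^\ell,\tilde u^\ell)+t^\ell y^\ell\bigr)+\varepsilon^6c(s)+\varepsilon^7P' \]
defines a dominant morphism $\Sigma_1\to B$ on a dense open set $\Sigma_1\subset\{\varepsilon\neq0\}$.

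For each $i$ we rescale as follows. Every coordinate of $V_i$ is multiplied by $\varepsilon$ raised to its weight, and we substitute
\[ s=\sigma_i\ \text{ if } i\notin S,\qquad s=\sigma_i+\varepsilon^2s_i,\quad w_i=\varepsilon^2w_i'\ \text{ if } i\in S. \]
Then $P$ becomes $\varepsilon^6P_i$, where $P_i$ is regular in $\varepsilon$ and
\[ P_i|_{\varepsilon=0}=\begin{cases}q_i+c(\sigma_i)&i\notin S,\\ q_i+s_iw_i'^2+c(\sigma_i)&i\in S.\end{cases} \]
Let $\U_i$ be the locus where $\{P_i=0\}$ is smooth over $\Sigma$. It contains everything over $\varepsilon=0$, because $c(\sigma_i)\neq0$. Let $\U\subset\U_1\times\dots\times\U_5$ be the open set where the five values of $s$ are distinct. It too contains everything over $\varepsilon=0$. Over $\Sigma_1$ there is a natural map $\U\to\X^5$.

The formula $\lambda_i=-v_ic(\sigma_i)$ identifies the pairs $(\tau,c)$ with the points of $T\times\Pi$. Up to the factor recording $P'$, the automorphisms $\gamma_i(\tau)$ then identify
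\begin{equation}\label{locus} \{\varepsilon=0,\ w_i'=0\text{ for } i\in S\}\subset\U\qquad\text{with}\qquad T\times Y^\circ\times\A^S, \end{equation}
where $\A^S$ has the coordinates $s_i$.

\begin{Lem}\label{limit}
The pull-back of $[\Gamma]$ extends to a class on $\U$. The restriction of this class to $\varepsilon=0$ is the Gysin image of $[\cL]\in H^*(T\times Y^\circ)$ under the inclusion (\ref{locus}).
\begin{proof}
A line containing points with distinct values of $s$ is a graph over the $s$-axis, so all its coordinates lie in $\Pol_1$. A pair $u,\tilde u\in\Pol_1$ is equivalent to the constant $u(0)$ together with $y=\tilde u-su\in\Pol_2$; the slope of $u$ is minus the coefficient of $s^2$ in $y$. Thus these lines are parametrized by $p\in E$.

Rescale the components of $p$ according to their weights, giving every $w_j$ weight $3$. The restriction of $P$ to the line becomes
\[ \varepsilon^6\bigl(c+Q(p)+\varepsilon R\bigr), \]
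where $R$ is a regular function of $(p,\tau,P',\varepsilon)$ with values in $\Pol_3$.

Consider the point of the line with $s=\sigma_i$, or $s=\sigma_i+\varepsilon^2s_i$ if $i\in S$. Its rescaled coordinates are regular in $\varepsilon$. At $\varepsilon=0$ they are $p(\sigma_i)\in V_i$, together with $s_i$ and $w_i'=0$ if $i\in S$. With the $s_i$ and the parameters fixed, these five points depend linearly on $p$. They determine $p$ when their values of $s$ are distinct, even for $\varepsilon=0$.

Hence the equation $c+Q(p)+\varepsilon R=0$ defines a closed subvariety $\Z\subset\U$ of codimension $3n-1$. Since the equation can be solved for $c$, the variety $\Z$ is smooth and meets $\varepsilon=0$ transversally. Over $\Sigma_1$ it is the fiber product over $\X^5$ of $\U$ with the fifth power of $\cP$ over $\F$. It has the expected codimension, so its class there is the pull-back of $[\Gamma]$. At $\varepsilon=0$ it is $(\cL\cap(T\times Y^\circ))\times\A^S$.
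\end{proof}
\end{Lem}

\noindent The class $h$ vanishes on $\A^{n+1}$. So (\ref{assume}) and Lemma \ref{beta}(iii) show that, over $U\times_B\Sigma_1$, the class $[\Z]$ is the restriction of a degenerate class on $\U_1\times\dots\times\U_5$.

Let $\widetilde\Sigma$ be the normalization of $\Sigma$ in the function field of a component of $U\times_B\Sigma_1$. Choose a prime divisor $D\subset\widetilde\Sigma$ over $\{\varepsilon=0\}$. After shrinking $\widetilde\Sigma$ around the generic point of $D$, we may assume that $\widetilde\Sigma$ and $D$ are smooth, that $D$ has an equation $\varpi$, and that $\widetilde\Sigma\setminus D$ maps to $U\times_B\Sigma_1$.

For a smooth $\widetilde\Sigma$-scheme, the map
\[ \alpha\mapsto\mathrm{Res}_D(d\log\varpi\cup\alpha) \]
takes cohomology classes over $\widetilde\Sigma\setminus D$ to classes over $D$. It commutes with pull-back, and it agrees with restriction on classes that extend across $D$. Therefore the pull-back of $[\Z]$ to
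\[ \U_D=(\U_1\times\dots\times\U_5)_D \]
is degenerate.

Let $\mu_6^5$ act on $\U_D$ through the $V_i$, fixing $s_i$ and $w_i'$. A class pulled back from the factors other than the $i$th is fixed by the $i$th copy of $\mu_6$. So the $\chi$-component of $[\Z]$ on $\U_D$ is zero.

Where $w_i'\neq0$, the equation of $\U_i$ over $D$ can be solved for $s_i$. That part of the $i$th factor is $D\times\Gm\times V_i$, on which the action of $\mu_6$ extends to $\Gm$. By $(*)$, the Gysin map
\[ H^*(D\times_\Pi Y^\circ)=H^*(D\times_\Pi Y^\circ\times\A^S)\to H^{*+2|S|}(\U_D) \]
is injective on $\chi$-parts. By Lemma \ref{limit}, the $\chi$-component of $[\cL]$ on $D\times_\Pi Y^\circ$ is then zero. Since $D$ dominates $T\times\Pi$, this contradicts Propositions \ref{survive} and \ref{exists}. \qed

\begin{Rem}\label{limits}
\normalfont
The degeneration makes sense for every subset $S\subset\{1,\dots,5\}$, and hence in every dimension. The congruence on $n$ is used only to obtain the character $\chi$, whose eigenspace on the Fermat sextic threefold is spanned by a holomorphic form. For the other values of $|S|$ the corresponding eigenspace is not of type $(3,0)$, and the proof of Proposition \ref{survive} does not apply. In particular we make no claim about the hyper-K\"ahler case $n=4$.
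\end{Rem}

\begin{thebibliography}{FLV3}

\bibitem[BV]{BV} A. Beauville and C. Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[CG]{CG} C. H. Clemens and P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972).

\bibitem[CNP]{CNP} A. Collino, J. C. Naranjo and G. P. Pirola, \emph{The Fano normal function}, J. Math. Pures Appl. \textbf{98} (2012).

\bibitem[DM]{DM} O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998).

\bibitem[DeM]{DeM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991).

\bibitem[D]{D} H. A. Diaz, \emph{The Chow ring of a cubic hypersurface}, arXiv:1807.08162.

\bibitem[EGH]{EGH} D. Eisenbud, M. Green and J. Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996).

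\bibitem[FLV1]{FLV1} L. Fu, R. Laterveer and Ch. Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties} (with an appendix joint with M. Shen), J. Math. Pures Appl. \textbf{130} (2019).

\bibitem[FLV2]{FLV2} L. Fu, R. Laterveer and Ch. Vial, \emph{Multiplicative Chow--K\"unneth decompositions and varieties of cohomological K3 type}, Ann. Mat. Pura Appl. \textbf{200} (2021).

\bibitem[FLV3]{FLV3} L. Fu, R. Laterveer and Ch. Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, J. \'Ec. polytech. Math. \textbf{8} (2021).

\bibitem[M]{M} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969).

\bibitem[SV]{SV} M. Shen and Ch. Vial, \emph{The Fourier transform for certain hyperK\"ahler fourfolds}, Mem. Amer. Math. Soc. \textbf{240} (2016).

\bibitem[Sh]{Sh} T. Shioda, \emph{The Hodge conjecture for Fermat varieties}, Math. Ann. \textbf{245} (1979).

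\bibitem[SK]{SK} T. Shioda and T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979).

\bibitem[St]{St} J. Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. \textbf{34} (1977).

\bibitem[Vi]{Vi} Ch. Vial, \emph{Algebraic cycles and fibrations}, Doc. Math. \textbf{18} (2013).

\bibitem[Vo]{Vo} C. Voisin, \emph{Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. \textbf{16} (2012).

\end{thebibliography}

\end{document}
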